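# Stability of regular flows under measured Gromov–Hausdorff convergence: a short proof by splitting the measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ambrosio, Stra and Trevisan proved that regular flows converge along metric measure spaces with an $\mathrm{RCD}(K,\infty)$ limit, provided the vector fields converge weakly without loss of a strictly convex energy. We give a short proof. We split the reference measure into the part carried by the flow and the remainder, then apply two-point convexity and the parallelogram identity. The proof uses no Young measures, normed modules, compactness theorem for derivations, or density-in-energy theorem for distance functions. It also applies to limits without a curvature bound.

## 1. Statement and background

### Setting

We follow [AST]. Let $(X,d)$ be a complete separable metric space with more than one point. Let $m_n,m$ be Borel measures, finite on bounded sets, with $\int v\,dm_n\to\int v\,dm$ for all $v\in C_{bs}(X)$. The subscript $b$ means bounded, and $bs$ means bounded with bounded support. Put
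$$Z=[0,T]\times X,\qquad \mu_n=dt\otimes m_n,\qquad \mu=dt\otimes m,\qquad \Gamma=C([0,T];X),\qquad e_t(\gamma)=\gamma_t .$$

The asymptotic Lipschitz constant $\operatorname{lip}f(x)=\inf_{\delta>0}\operatorname{Lip}(f|_{B_\delta(x)})$ is upper semicontinuous. Its relaxation in $L^2(m)$ defines the minimal relaxed slope $|Df|\le\operatorname{lip}f$, the Cheeger energy $\frac12\int|Df|^2dm$, and the space $H^{1,2}=H^{1,2}(X,d,m)$. Write $\mathcal L=\operatorname{Lip}_b(X)\cap H^{1,2}$.

A *derivation* on $(X,d,m)$ is a linear map $\beta:\operatorname{Lip}_b(X)\to L^0(m)$ with $|\beta(f)|\le h|Df|$ for some $h\in L^0(m)$. The least such $h$ is $|\beta|$. Derivations are local: $\beta(f)=0$ a.e. on any open set where $f$ is constant. For time-dependent derivations $b=(b_t)$, the functions $b(f)$ and $|b|$ are taken to be Borel on $Z$.

A *regular flow* of $b$ with constant $C$ is a Borel map $F:X\to\Gamma$, with $F_t=e_t\circ F$, such that:

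- $(F_t)_\#m\le Cm$ for all $t$;
- for $m$-a.e. $x$, the curve $F(x)$ is absolutely continuous and starts at $x$;
- for each $f\in\operatorname{Lip}_{bs}(X)$, we have $\frac{d}{dt}f(F_t(x))=b_t(f)(F_t(x))$ $\mu$-a.e.

By locality, the last identity extends to $f\in\operatorname{Lip}_b(X)$.

Fix a countable dense set $S\subset X$. Let $\mathcal A$ be the $\mathbb Q$-algebra and lattice generated by the functions $d(\cdot,y)\wedge q$, with $y\in S$ and $q\ge0$ rational. Let $\mathcal A_{bs}$ consist of its elements with bounded support. The maximum of two generators with distinct centres and the same small $q$ is constant. Hence $\mathcal A_{bs}$ contains the *cones*
$$\kappa_{q,y}=(q-d(\cdot,y))^+\qquad(y\in S,\ q\ge0\text{ rational})$$
and their finite maxima.

### The theorem

Let $b_n$ and $b$ be time-dependent derivations on $(X,d,m_n)$ and $(X,d,m)$. Write
$$r_n=|b_n|,\qquad r=|b|.$$
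Let $\Theta:[0,\infty)\to[0,\infty)$ be strictly convex, nondecreasing and superlinear. Monotonicity is tacit in [AST]; Section 5.1 shows that the theorem fails for every non-monotone $\Theta$. Given a class $\mathcal T$ of test functions, consider these conditions.

**(W)** $\int\chi(t)v(x)\,b_n(a)\,d\mu_n\to\int\chi(t)v(x)\,b(a)\,d\mu$ for all $\chi\in C_c(0,T)$, $v\in C_{bs}(X)$ and $a\in\mathcal T$.

**(E)** $\limsup_n\int\Theta(r_n)\,d\mu_n\le\int\Theta(r)\,d\mu<\infty$.

**(F)** $F^n$ is a regular flow of $b_n$, with a constant $C$ independent of $n$.

**Theorem 1** ([AST, Theorem 8.2]). *Let $(X,d,m)$ be an $\mathrm{RCD}(K,\infty)$ space with heat flow $P_s$. Let $b$ satisfy the well-posedness conditions of [AT]:*
$$|b|,\ \operatorname{div}b\in L^1_t(L^2+L^\infty),\qquad(\operatorname{div}b)^-\in L^1_t(L^\infty),\qquad\|D^{\rm sym}b_t\|_{4,4}\in L^1(0,T).$$
*Let $\mathcal T=\{P_sf:\ f\in\mathcal A_{bs},\ s>0\text{ rational}\}$, each function being extended from $\operatorname{supp}m$ to $X$ with the same supremum and Lipschitz constant. If (W), (E) and (F) hold, then $F^n$ converges in measure to the regular flow $F$ of $b$, that is,*
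$$\int v\,\Phi(F^n)\,dm_n\to\int v\,\Phi(F)\,dm\qquad\text{for all }v\in C_{bs}(X),\ \Phi\in C_b(\Gamma).\tag{1}$$

We use only three properties of the limit.

**(H)** The Cheeger energy of $(X,d,m)$ is quadratic.

**(T)** The class $\mathcal T\subset\mathcal L$ is countable. Each $1$-Lipschitz $f\in\mathcal A_{bs}$ is an $H^{1,2}$-limit of functions $a_j\in\mathcal T$ with $\limsup_j\|\operatorname{lip}a_j\|_{L^\infty(m)}\le1$.

**(U)** The derivation $b$ has a regular flow $F$, and $r\in L^1_t(L^2(B,m))$ for every ball $B$. Each initial datum admits at most one weakly continuous curve $(\nu_t)_{t\in[0,T]}$ of probability measures, with uniformly bounded $m$-densities, solving the continuity equation
$$\int_0^T\!\!\int\big(\chi'\psi+\chi\,b_t(\psi)\big)\,d\nu_t\,dt=0\qquad\text{for all }\chi\in C^1_c(0,T),\ \psi\in\operatorname{Lip}_{bs}(X).\tag{2}$$

**Theorem 2.** *Conditions (H), (T), (U), (W), (E) and (F) imply (1).*

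### Quoted facts

Apart from textbook analysis, we use four facts. Each concerns a single fixed space, and each is also an input of [AST].

**(a)** For $g\in H^{1,2}$ there are $g_k\in\mathcal L$ with $g_k\to g$ and $\operatorname{lip}g_k\to|Dg|$ in $L^2(m)$. This is the definition of $|Dg|$ combined with Mazur's lemma [ACD, §4]. Under (H), the space $H^{1,2}$ is Hilbert. Weak convergence and convergence of norms then give $g_k\to g$ in $H^{1,2}$.

**(b)** Under (H), $|D(f+g)|^2+|D(f-g)|^2=2|Df|^2+2|Dg|^2$ a.e., for $f,g\in H^{1,2}$ [AGS, §4.3], [G1, §4.3].

**(c)** On an $\mathrm{RCD}(K,\infty)$ space, if $f\in\operatorname{Lip}_{bs}(X)$, then $P_sf$ is bounded and $e^{-Ks}\operatorname{Lip}(f)$-Lipschitz on $\operatorname{supp}m$. Moreover, $P_sf\to f$ in $H^{1,2}$ as $s\downarrow0$ [AGS, §6], [AGMR].

**(d)** The assumptions of Theorem 1 on $(X,d,m)$ and $b$ imply (U) [AT, Theorems 5.4 and 8.3, §9.6]. This is the well-posedness theorem that provides the flow $F$ in the statement.

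Condition (H) is part of the definition of RCD, and (c) gives (T). **Thus Theorem 2 contains Theorem 1.**

### Previous proofs and what is new

To my knowledge, the only earlier proof of Theorem 1 in this generality is that of [AST]. The later treatments [G2] and [GV] assume a Ricci bound on every space of the sequence and strong $L^2$ convergence of the fields. They rest on the stability of the heat flow. The stability theorem of [GT] concerns a fixed space.

The proof in [AST] first establishes strong convergence of the $b_n$ (Theorem 5.3 there), using Young measures on the dual of a countable algebra. That step requires:

- extension of partially defined derivations (Lemma 5.2);
- duality of Hilbert modules (Theorem 2.7, Remark 3.5, Lemma 3.6);
- density in energy of $\mathcal A_{bs}$, proved with the Hopf–Lax formula, entropy dissipation and optimal transport (Appendix B).

A closure theory for generalized flows (Section 7) then completes the argument.

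The new step here is to identify the limiting flux directly, by splitting $\mu_n$ into two parts (Lemma 4 and Proposition 5). With one elementary formula for $|b|$ (Lemma 3), this replaces all of the above. No result of [AST] is used. The argument also shows that curvature matters only through (H), (T) and (U). In particular, one may take $\mathcal T=\mathcal A_{bs}$ with no bound on $\operatorname{div}b_n$.

Several ideas are borrowed. The scheme of tightness followed by uniqueness, the use of the upper semicontinuity of $\operatorname{lip}$, and the localization of Lipschitz bounds all appear in [AST]. That strict convexity excludes oscillations is classical; see [V]. The integration by parts in Step 2 below is the usual continuity argument for normal currents [AK]. Step 3 is close to [GT, Lemma 3.1].

## 2. Weak limits

In Sections 2 and 3 we assume only (H), (T), (W) and (E). By linearity of (W), we may replace $\mathcal T$ by its rational span. After discarding finitely many $n$, (E) and superlinearity give
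$$\eta(M):=\sup_n\int(r_n-M)^+d\mu_n\longrightarrow0\qquad\text{as }M\to\infty.\tag{3}$$

To avoid extracting subsequences, we take all limits in $n$ along a fixed free ultrafilter. Since the ultrafilter is arbitrary, it suffices to prove (1) in this sense.

Every sequence of Borel functions with $|w_n|\le A(1+r_n)$, for a constant $A$, has a *weak limit* $\overline{w_n}$. This is the unique function, integrable on bounded sets, with
$$\lim_n\int\phi\,w_n\,d\mu_n=\int\phi\,\overline{w_n}\,d\mu\qquad\text{for all }\phi\in C_{bs}(Z).$$
Indeed, if $|w_n|\le A$, the left side is a linear functional bounded by $A\|\phi\|_{L^1(\mu)}$, so it is represented by an $L^\infty$ function. If $w_n\ge0$, take the increasing limit of $\overline{w_n\wedge M}$ as $M\to\infty$ and use (3). In general, split $w_n$ into its positive and negative parts.

The bar is linear, preserves order and constants, and commutes with multiplication by bounded continuous functions. Condition (W) says that
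$$\overline{b_n(a)}=b(a)\qquad\text{for }a\in\mathcal T.\tag{4}$$
For $g\in\operatorname{Lip}_b(X)$ we have $|b_n(g)|\le r_n\operatorname{lip}g$, and $\operatorname{lip}g$ is a decreasing limit of bounded continuous functions. Therefore
$$\big|\overline{u_nb_n(g)}\big|\le\overline{u_nr_n}\,\operatorname{lip}g\qquad\text{whenever }0\le u_n\le1.\tag{5}$$

## 3. Splitting the measure

We first check that the test functions detect the norm of a derivation.

**Lemma 3.** *Every derivation $\beta$ on $(X,d,m)$ satisfies, for $m$-a.e. $x$,*
$$|\beta|(x)=\sup\{\beta(f)(x):\ f\in\mathcal T,\ \operatorname{lip}f(x)\le1\}.$$

*Proof.* Call the supremum $\rho$. Then $0\le\rho\le|\beta|$, and rational scaling gives $\beta(a)\le\rho\operatorname{lip}a$ for $a\in\mathcal T$.

If $f_j\to f$ in $H^{1,2}$ within $\mathcal L$, then $\beta(f_j)\to\beta(f)$ a.e. along a subsequence. Hence the convex set
$$\mathcal C=\{f\in\mathcal L:\ \beta(f)\le\rho\text{ a.e.}\}$$
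is closed in $\mathcal L$ under strong $H^{1,2}$ convergence, and so under weak convergence. By the same continuity and (T), it contains all finite maxima of cones.

Let $f\in\operatorname{Lip}_b(X)$ be nonnegative and $1$-Lipschitz on a ball $U$. The function
$$\tilde f=\sup\{\kappa_{q,y}:\ y\in S\cap U,\ q\le f(y)\}$$
is $1$-Lipschitz, has bounded support, and equals $f$ on $U$. Finite maxima of these cones increase to $\tilde f$ and are bounded in $H^{1,2}$, so they converge weakly. Thus $\tilde f\in\mathcal C$, and locality gives $\beta(f)\le\rho$ a.e. on $U$.

Scaling, adding constants, and letting $U$ range over a countable base, we obtain $|\beta(f)|\le\rho\operatorname{lip}f$ for all $f\in\operatorname{Lip}_b(X)$. Applying this to the approximations in (a) gives $|\beta(f)|\le\rho|Df|$ for $f\in\mathcal L$. By locality the same holds on $\operatorname{Lip}_b(X)$. Hence $|\beta|\le\rho$. ∎

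Now take any Borel functions $0\le u_n\le1$ on $Z$, and put
$$u=\overline{u_n},\qquad c(g)=\overline{u_nb_n(g)}\quad\text{for }g\in\operatorname{Lip}_b(X).$$
The next lemma says that the two parts $u_n\mu_n$ and $(1-u_n)\mu_n$ have the same limiting mean speed $r$.

**Lemma 4.** *We have $\overline{u_nr_n}=ur$ and $\overline{(1-u_n)r_n}=(1-u)r$.*

*Proof.* By linearity we may replace $u_n$ by $(1+u_n)/3$, so assume $\frac13\le u_n\le\frac23$. Define $\sigma_1,\sigma_2\geq 0$ by
$$\overline{u_nr_n}=u\sigma_1,\qquad\overline{(1-u_n)r_n}=(1-u)\sigma_2.$$
By (4) and (5), $b(f)\le\overline{r_n}\operatorname{lip}f$ for $f\in\mathcal T$. Lemma 3 therefore gives $r\le\overline{r_n}=u\sigma_1+(1-u)\sigma_2$. Hence
$$\Theta(r)\le\Theta(\overline{r_n})\le u\,\Theta(\sigma_1)+(1-u)\,\Theta(\sigma_2).\tag{6}$$

Write $\Theta=\sup_iL_i$, with $L_i$ affine and $L_1=0$, and put $\Theta_j=\max_{i\le j}L_i$. For $i\le j$,
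$$uL_i(\sigma_1)=\overline{u_nL_i(r_n)}\le\overline{u_n\Theta_j(r_n)}.$$
Maximize over $i$, do the same for $1-u_n$, and add:
$$u\,\Theta_j(\sigma_1)+(1-u)\,\Theta_j(\sigma_2)\le\overline{\Theta_j(r_n)}.$$
Testing with cutoffs $0\le\phi\le1$ and using (E), we see that the right side has integral at most $\int\Theta(r)\,d\mu<\infty$. Letting $j\to\infty$ shows that both inequalities in (6) are equalities a.e. Since $\Theta$ is strictly convex and strictly increasing, $\sigma_1=\sigma_2=r$. ∎

The parallelogram identity now identifies the direction as well as the speed.

**Proposition 5.** *Let $V$ be a vector space with $\mathcal T\subset V\subset\mathcal L$. If $c(g)\le ur|Dg|$ a.e. for all $g\in V$, then $c(g)=u\,b(g)$ a.e. for all $g\in V$.*

*Proof.* By scaling, assume $|Dg|\le1$. Fix $\varepsilon>0$ and $f\in\mathcal T$. We work a.e. on the set $\{\operatorname{lip}f\le1\}$, where $\delta_f:=r-b(f)\ge0$.

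By (4), (5) and Lemma 4,
$$b(f)-c(f)=\overline{(1-u_n)b_n(f)}\le(1-u)r.$$
Thus $c(f)\ge ur-\delta_f$. Also $u\,b(f)=ur-u\delta_f\ge ur-\delta_f$. By (b) and the inequality $z\le(1+z^2)/2$,
$$|D(f+\varepsilon g)|+|D(f-\varepsilon g)|\le1+|Df|^2+\varepsilon^2|Dg|^2\le2+\varepsilon^2.$$
Consequently
$$\begin{aligned}\varepsilon\big(c(g)-u\,b(g)\big)&=c(f+\varepsilon g)+u\,b(f-\varepsilon g)-c(f)-u\,b(f)\\&\le ur(2+\varepsilon^2)-2(ur-\delta_f)\\&\le\varepsilon^2r+2\delta_f.\end{aligned}$$
The class $\mathcal T$ is countable, and by Lemma 3 the infimum of the admissible $\delta_f$ is $0$ at a.e. point. Hence $c(g)-u\,b(g)\le\varepsilon r$ a.e. Let $\varepsilon\downarrow0$, and then replace $g$ by $-g$. ∎

## 4. Proof of Theorem 2

By linearity, it suffices to prove (1) for $0\le v\le1/C$. Put $\pi_n=(F^n)_\#(vm_n)$. The masses of these measures are bounded by some $N$, and $(e_t)_\#\pi_n\le m_n$. We must show that $\pi_n\to F_\#(vm)$ weakly on $\Gamma$.

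**Step 1: tightness.** The cones form a countable family of $1$-Lipschitz functions with $d(x,x')=\sup_\kappa|\kappa(x)-\kappa(x')|$. Applying the flow equation to them gives, for $\pi_n$-a.e. $\gamma$,
$$d(\gamma_s,\gamma_t)\le\int_s^tr_n(\tau,\gamma_\tau)\,d\tau\qquad\text{for all }s\le t.$$
Let $\operatorname{osc}_\delta(\gamma)=\sup_{|s-t|\le\delta}d(\gamma_s,\gamma_t)$. Since $r_n\le M+(r_n-M)^+$,
$$\int\operatorname{osc}_\delta\,d\pi_n\le NM\delta+\eta(M)\qquad\text{for all }M>0.\tag{7}$$

Take $\delta=T$. Since $\gamma_0\in\operatorname{supp}v$, the marginals $(e_t)_\#\pi_n$ have uniformly small mass outside a large ball. On that ball they are dominated by the $m_n$, which are uniformly tight there by Prokhorov's theorem. So the marginals are tight.

By (3) and (7), we also have $\sup_n\int\operatorname{osc}_\delta\,d\pi_n\to0$ as $\delta\to0$. Let $(t_j)$ be dense in $[0,T]$. We can therefore choose compact sets $Q_j$ and numbers $\delta_j>0$ so that
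$$\{\gamma:\ \gamma_{t_j}\in Q_j\text{ and }\operatorname{osc}_{\delta_j}(\gamma)\le1/j\text{ for all }j\}$$
has complement of arbitrarily small $\pi_n$-measure, uniformly in $n$. This set is compact by the Arzelà–Ascoli theorem. Hence the weak limit $\pi=\lim_n\pi_n$ exists.

**Step 2: the time marginals of $\pi$.** The curve $\nu_t=(e_t)_\#\pi$ is weakly continuous and has constant mass. It satisfies $\nu_t\le m$ and $\nu_0=vm$. Define $0\le u_n\le1$ by
$$u_n\mu_n=dt\otimes(e_t)_\#\pi_n,$$
and let $u$ and $c$ be as in Section 3. For $\phi\in C_{bs}(Z)$, the function $\gamma\mapsto\int_0^T\phi(t,\gamma_t)\,dt$ is bounded and continuous. Hence $u\mu=dt\otimes\nu_t$. By (5) and Lemma 4,
$$|c(g)|\le ur\operatorname{lip}g\qquad\text{for }g\in\operatorname{Lip}_b(X).\tag{8}$$

To apply Proposition 5, we must replace $\operatorname{lip}g$ by $|Dg|$ in (8). Let $\chi\in C^1_c(0,T)$, $\psi\in\operatorname{Lip}_{bs}(X)$ and $g\in\operatorname{Lip}_b(X)$. Integrating the derivative of $t\mapsto\chi(t)\psi(\gamma_t)g(\gamma_t)$ against $dt\,d\pi_n$ gives
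$$\int\big(\chi'\psi g+\chi g\,b_n(\psi)+\chi\psi\,b_n(g)\big)u_n\,d\mu_n=0.$$
All terms vanish off the bounded set $\operatorname{supp}\psi$, so in the limit
$$\int\chi\psi\,c(g)\,d\mu=-\int g\,\big(\chi'\psi u+\chi\,c(\psi)\big)\,d\mu.\tag{9}$$

By (8) and (U), the bracket on the right lies in $L^1_t(L^2(m))$. Thus the left side is continuous under $L^2(m)$ convergence of $g$. For $g\in\mathcal L$, take $g_k$ as in (a). When $\chi,\psi\ge0$,
$$\int\chi\psi\,c(g)\,d\mu=\lim_k\int\chi\psi\,c(g_k)\,d\mu\le\lim_k\int\chi\psi\,ur\operatorname{lip}g_k\,d\mu=\int\chi\psi\,ur|Dg|\,d\mu.$$
Hence $c(g)\le ur|Dg|$ a.e. Proposition 5, with $V=\mathcal L$, gives $c(\psi)=u\,b(\psi)$ for every $\psi\in\operatorname{Lip}_{bs}(X)$.

Now (9) with $g=1$ is the continuity equation (2) for $\nu_t$. By the flow equation, $(F_t)_\#(vm)$ also solves (2). It is weakly continuous, has bounded densities, and has the same initial value. After normalizing the mass (zero mass is trivial), (U) yields
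$$(e_t)_\#\pi=(F_t)_\#(vm)\qquad\text{for all }t.\tag{10}$$

**Step 3: identification of $\pi$.** Let $\varphi\in C_b(X)$ with $0\le\varphi\le1$. Replacing $v$ by $\varphi v$ replaces $\pi_n$ by $(\varphi\circ e_0)\pi_n$, and hence $\pi$ by $(\varphi\circ e_0)\pi$. So (10) gives
$$\int\varphi(\gamma_0)\,\psi(\gamma_t)\,d\pi=\int\varphi(x)\,\psi(F_t(x))\,v(x)\,dm\qquad\text{for all }\psi\in C_b(X).$$
That is, $(e_0,e_t)_\#\pi=(\mathrm{id},F_t)_\#(vm)$. In particular, $\gamma_t=F_t(\gamma_0)$ for $\pi$-a.e. $\gamma$. Taking rational $t$ and using continuity, we get $\gamma=F(\gamma_0)$ for $\pi$-a.e. $\gamma$. Therefore $\pi=F_\#(vm)$.

This proves Theorem 2, and with it Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for Theorems 1 and 2.

### 5.1. Monotonicity of $\Theta$ is necessary

Suppose $\Theta$ is convex but not nondecreasing. Then $\Theta\le\Theta(0)$ on some interval $[0,z_0]$ with $z_0>0$. On the flat torus $\mathbb R^2/2\pi\mathbb Z^2$, let $m_n=m$ be the area measure, and take
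$$b=0,\qquad b_n=z_0\sin(nx_1)\,\partial_2.$$
Conditions (W) and (E) hold, and the flows preserve $m$. But $\int d(x,F^n_T(x))\,dm$ is positive and independent of $n$, so (1) fails.

### 5.2. Strong convergence of derivations

The same splitting gives the strong convergence criterion [AST, Theorem 5.3].

**Theorem 6.** *Assume (H), (T), (W) and (E). Suppose also that*
$$\operatorname{lip}a=|Da|\quad m\text{-a.e., for every }a\text{ in the real span }V\text{ of }\mathcal T.\tag{11}$$
*Then $b_n(a)\to b(a)$ in measure for every $a\in V$, in the sense of (1) with reference measures $\mu_n,\mu$. If $\Theta(z)=z^p$ with $p>1$, then also*
$$\limsup_n\int|b_n(a)|^p\,d\mu_n\le\int|b(a)|^p\,d\mu.$$

*Proof.* Let $(w_n,w)$ be either $(b_n(a),b(a))$ or $(r_n,r)$. By (5), Lemma 4 and (11), Proposition 5 applies to every sequence $0\le u_n\le1$. By linearity, in both cases $\overline{u_nw_n}=\overline{u_n}\,w$ for every uniformly bounded sequence $u_n$.

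Taking $u_n=\operatorname{sign}(w_n-q)$ with $q\in\mathbb Q$ gives $\overline{|w_n-q|}\le|w-q|$. For bounded Lipschitz $\Phi:\mathbb R\to\mathbb R$, it follows that
$$\big|\overline{\Phi(w_n)}-\Phi(q)\big|\le\operatorname{Lip}(\Phi)\,|w-q|.$$
Letting $q\to w$ pointwise gives $\overline{\Phi(w_n)}=\Phi(w)$. The portmanteau theorem extends this to $\Phi\in C_b(\mathbb R)$, which is convergence in measure.

For the last claim, scale so that $\operatorname{Lip}(a)\le1$. For $M>0$ and $\phi\in C_{bs}(Z)$ with $0\le\phi\le1$,
$$r_n^p-|b_n(a)|^p\ge\phi\,\big(r_n^p\wedge M-|b_n(a)|^p\wedge M\big)\ge0.$$
Integrate and pass to the limit in $n$. Then let $\phi\uparrow1$ and $M\uparrow\infty$ to get
$$\liminf_n\int\big(r_n^p-|b_n(a)|^p\big)\,d\mu_n\ge\int\big(r^p-|b(a)|^p\big)\,d\mu.$$
Subtracting this from (E) finishes the proof. ∎

This covers the setting of [AST, §§4–5]. There (H) is assumed, and $P_s$ is used as a linear semigroup on $\mathcal L$ satisfying
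$$\operatorname{lip}(P_sf)\le\omega(s)\sqrt{P_s|Df|^2},\qquad\omega(0^+)=1,$$
with $\operatorname{lip}$ computed in the ambient space $X$. This gives (T). Each $a\in V$ has the form $P_sf$ with $f\in\mathcal L$ and $s>0$. Writing $a=P_\tau a+P_s(f-P_\tau f)$, we get
$$\operatorname{lip}a\le\omega(\tau)\sqrt{P_\tau|Da|^2}+\omega(s)\sqrt{P_s|D(f-P_\tau f)|^2}.$$
The right side tends to $|Da|$ in $L^2(m)$ as $\tau\downarrow0$, which proves (11).

When $\operatorname{supp}m\ne X$, linearity and the ambient gradient estimate are conditions on how the functions $P_sf$ are extended to $X$. Our proof of Theorem 1 needs neither condition: any bounded extensions with the same Lipschitz constants will do.

## References

[ACD] L. Ambrosio, M. Colombo, S. Di Marino, *Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope*, Adv. Stud. Pure Math. 67 (2015), 1–58.

[AGMR] L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, *Riemannian Ricci curvature lower bounds in metric measure spaces with σ-finite measure*, Trans. Amer. Math. Soc. 367 (2015), 4661–4701.

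[AGS] L. Ambrosio, N. Gigli, G. Savaré, *Metric measure spaces with Riemannian Ricci curvature bounded from below*, Duke Math. J. 163 (2014), 1405–1490.

[AK] L. Ambrosio, B. Kirchheim, *Currents in metric spaces*, Acta Math. 185 (2000), 1–80.

[AST] L. Ambrosio, F. Stra, D. Trevisan, *Weak and strong convergence of derivations and stability of flows with respect to MGH convergence*, J. Funct. Anal. 272 (2017), 1182–1229. Numbering follows arXiv:1603.05561.

[AT] L. Ambrosio, D. Trevisan, *Well-posedness of Lagrangian flows and continuity equations in metric measure spaces*, Anal. PDE 7 (2014), 1179–1234.

[G1] N. Gigli, *On the differential structure of metric measure spaces and applications*, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

[G2] N. Gigli, *De Giorgi and Gromov working together*, arXiv:2306.14604.

[GT] N. Gigli, A. Tyulenev, *Korevaar–Schoen's directional energy and Ambrosio's regular Lagrangian flows*, arXiv:1901.03564.

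[GV] N. Gigli, S. Vincini, *Stability of the heat flow under convergence in concentration and consequences*, arXiv:2410.05011.

[V] A. Visintin, *Strong convergence results related to strict convexity*, Comm. Partial Differential Equations 9 (1984), 439–466.
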